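# A Polynomial Kernel for Comparability Vertex Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A comparability graph is a graph whose edges can be oriented transitively. We prove that deleting at most $k$ vertices to obtain a comparability graph admits a randomized polynomial kernel. By complementation, the same holds for deletion to cocomparability graphs, a class containing all proper interval, interval and permutation graphs.

## 1 Introduction

For a hereditary graph class $\mathcal G$, the $\mathcal G+kv$ problem asks whether deleting at most $k$ vertices puts a given graph into $\mathcal G$. It is NP-hard for every nontrivial $\mathcal G$ [19]. When $\mathcal G$ has finitely many forbidden induced subgraphs, the Sunflower Lemma gives a polynomial kernel. Fomin, Saurabh and Villanger [8] asked what happens for well-understood classes with infinitely many, and gave a polynomial kernel for proper interval graphs.

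Their kernel was later reduced to $O(k^4)$ vertices [16]. Polynomial kernels followed for chordal graphs [15], interval graphs [1] and bipartite permutation graphs [6]. The programme cannot cover all perfect graphs, for which the problem is W[2]-hard [13]. In this paper we consider another fundamental class of perfect graphs.

---

$p$-COMPARABILITY VERTEX DELETION (CoVD)  **Parameter:** $k$
**Input:** An undirected graph $G$ and a positive integer $k$
**Question:** Is there a set $S$ of at most $k$ vertices such that $G-S$ is a comparability graph?

---

Complementing the input gives deletion to cocomparability graphs. Bożyk et al. [2] posed the parameterized status of that problem as an open question and singled it out as particularly interesting. We know of no earlier polynomial kernel for it.

The problem combines two difficulties. First, it contains ODD CYCLE TRANSVERSAL: subdivide every edge twice, and note that triangle-free comparability graphs are bipartite. Kernels for that problem required matroid methods [17,18]. Second, its forbidden subgraphs form eight infinite families, which include the complements of the long obstructions to interval graphs. These obstructions can be nested to any depth, and one deleted vertex may serve at many depths.

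We show that CoVD admits a randomized polynomial kernel (Theorem 1). The proof has two main steps.

1. We construct polynomially many signed graphs on the vertices of $G$, called *levels*. A set is a solution exactly when its deletion balances all of them.
2. Balancing several signed graphs with one set is a simultaneous cut problem, to which cut-covering results do not directly apply. We show that each vertex is free to change sides in at most one level. This lets us merge all levels into one digraph.

Using only two-sided cuts is essential to our approach. For vertex cuts with arbitrarily many sides, the best covering result we know of is quasi-polynomial [7].

We borrow several ideas. Redundant modulators come from Agrawal et al. [1]. The study of how other vertices attach to a shortest obstruction follows [2,3]. Marking a basis of low-degree monomials is due to Jansen and Pieterse and was applied to vertex deletion by Jansen and de Kroon [14]. The last compression step adapts the treatment of DIGRAPH PAIR CUT by Kratsch and Wahlström [18], and it is the only step that uses randomness.

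## 2 Definitions and notations

Graphs are finite and simple, and $\overline G$ is the complement of $G$. A vertex *touches* a set if it belongs to the set or has a neighbour in it. A vertex *distinguishes* two other vertices if it is adjacent to exactly one of them. A *module* is a set no two of whose vertices are distinguished by an outside vertex. The *closure* of a set is the smallest module containing it. In an induced path on at least four vertices, the closure of any two vertices contains the whole path.

A *signing* assigns an element of $\mathbb Z_2$ to every edge, and the sign of a walk is the sum of the signs of its edges. A signed graph is *balanced* if every closed walk has sign $0$. Equivalently, there are vertex labels $\lambda$ such that each edge $uv$ has sign $\lambda(u)+\lambda(v)$.

**Parameterized problems and kernels.** A *randomized polynomial kernel* is a randomized polynomial-time algorithm that maps $(G,k)$ to an instance of size $k^{O(1)}$ which is equivalent with probability at least $2/3$. Our error probability can be made exponentially small.

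**Comparability graphs.** We write transitive orientations as strict partial orders $<$. An orientation is *proper* if, on every induced three-vertex path, the two edges both enter or both leave the middle vertex. Transitive orientations are proper, so they alternate along induced paths.

**Proposition 1 ([9,10]; see [11]).**
1. *A graph with a proper orientation is a comparability graph.*
2. *If two edges have the same closure, then any two transitive orientations agree on both or on neither.*

An *asteroidal triple* consists of three vertices such that any two are joined by a path with no vertex touching the third. The following facts are standard.

**Proposition 2 (see [9,11]).** *Let $<$ be a transitive orientation of $\overline X$.*
1. *If $A,B$ are disjoint connected sets of $X$ with no edge between them, then $A<B$ or $B<A$.*
2. *Let $p<q<p'$. A vertex adjacent in $X$ to $p$ and $p'$ is adjacent to $q$. A vertex adjacent in $X$ to $q$ is neither below both $p,p'$ nor above both.*
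3. *On an induced path $p_1\dots p_\ell$ of $X$ we have $p_i<p_j$ whenever $j\ge i+2$, up to reversing $<$.*
4. *$X$ has no asteroidal triple and no induced cycle of length at least five.*

We need only the following part of Gallai's list of minimal forbidden subgraphs.

**Proposition 3 ([9]).** *Let $O$ be a minimal non-comparability graph with more than $100$ vertices. For $X=O$ or $X=\overline O$, one of the following holds.*

(a) *$X$ is a cycle $P$.*

(b) *$X$ consists of an induced path $P$ with ends $s,s'$ and of vertices $c,c'$, possibly equal, adjacent to all inner vertices of $P$. Here $c$ is not adjacent to $s$, and $c'$ is not adjacent to $s'$. If $X=\overline O$, there is one more vertex $w$, adjacent to $c$ and $c'$ and to no vertex of $P$.*

The families in (b) are usually called $XF_1,XF_5,XF_6$ when $X=O$, and $XF_2,XF_3,XF_4$ when $X=\overline O$. In the latter case $s,s',w$ is an asteroidal triple of $X$.

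## 3 Gammoids and pair cuts

In a digraph, a set $Y$ is *linked* from a set $N$ if $|Y|$ vertex-disjoint paths lead from $N$ to $Y$. Vertex cuts may intersect the sets they separate.

**Proposition 4 ([18]).** *For a digraph, the following can be computed in randomized polynomial time with exponentially small error.*
1. *Given a vertex set $N$ and a family $\mathcal F$ of vertex pairs $(u,v)$, a subfamily $\mathcal F^*$ of size $O(|N|^2)$ with this property for every $Y$: if some pair in $\mathcal F$ has $u,v\notin Y$ with $Y+u$ and $Y+v$ both linked from $N$, then so does some pair in $\mathcal F^*$.*
2. *Given a vertex set $N'$, a set of $O(|N'|^3)$ vertices containing a minimum $(A,B)$-vertex cut for all $A,B\subseteq N'$.*

The first item is the Lovász–Marx lemma on representative sets, applied to two copies of a gammoid. The second is the cut-covering lemma.

Consider a digraph $F$, an integer $k$, a list of $q$ *source sets*, and a list of $q$ families of *forbidden sets* of size one or two. A *query* selects some source sets, some families and a budget $k'\le k$. It is *feasible* if one can delete at most $k'$ vertices so that no forbidden set of a selected family is entirely reachable from the selected source sets.

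**Lemma 1.** *In randomized polynomial time we can compute a string of length $(kq)^{O(1)}$ from which the feasibility of every query can be decided in nondeterministic polynomial time.*

*Proof.* For each source set, add $k+1$ new vertices with arcs to all its members. Let $N$ be the set of new vertices. Regard singletons as pairs $(u,u)$, and apply Proposition 4(1) to each family. Let $N'$ consist of $N$ and the vertices of the retained pairs. Let $Z\supseteq N'$ be given by Proposition 4(2).

Fix a query, and let $A\subseteq N$ correspond to its source sets. We claim that it is feasible if and only if there is $S\subseteq Z\setminus N$ with $|S|\le k'$ such that no retained pair of a selected family is reachable from $A$ after deleting $S$.

Given a solution of the query, let $B$ be the set of vertices of retained pairs that it leaves unreachable. There is an $(A,B)$-cut of size at most $k'$, so $Z$ contains a minimum one. It avoids $N$, since the vertices of $N$ come in groups of $k+1$ twins. This gives $S$.

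Conversely, given $S$, let $S'$ be the minimum $(A,S)$-cut closest to $A$. Then $|S'|\le|S|$, no new vertex becomes reachable, and $S'$ is the unique minimum $(A,S')$-cut. By Menger's theorem, $v\notin S'$ is reachable from $A$ after deleting $S'$ exactly when $S'+v$ is linked from $A$. Apply Proposition 4(1) with $Y=S'\cup(N\setminus A)$. As no retained pair of a selected family is reachable, no pair of that family is.

It therefore suffices to record the retained pairs and, for $u,v\in Z$, whether some $u$–$v$ path has no inner vertex in $Z$. □

## 4 Comparability Vertex Deletion

Fix an instance $(G,k)$ with $n$ vertices. A *deletion set* is a set whose removal leaves a comparability graph, and a *solution* is a deletion set of size at most $k$. An *obstruction* is a vertex set inducing a non-comparability graph. We first compute a modulator, then define the levels and show that they characterize solutions, and finally merge the levels and apply Lemma 1.

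### 4.1 A redundant modulator

**Lemma 2.** *Given $U\subseteq V(G)$, in polynomial time we can find a deletion set of size $O(k^2)$ disjoint from $U$, or conclude that every solution meets $U$.*

*Proof.* Assume first that $U=\emptyset$, and put $N=100k$. Given nonnegative vertex weights $x$ of total $N$, we show how to find either a deletion set of size at most $2N^2$ or an obstruction of weight at most $50$.

Delete the fewer than $N^2$ vertices heavier than $1/N$, and process the remaining graph $H$ recursively. If $H$ is a comparability graph, stop. Otherwise, for each edge $ab$, consider the digraph with an arc $u\to v$ whenever $v$ distinguishes $u$ and $a$. The closure of $ab$ consists of $a$ and the vertices reachable from $b$. Let $d(v)$ be the least weight of a path from $b$ to $v$, not counting $b$, and put $d(a)=0$.

Suppose some edge has a vertex with $5<d(v)<\infty$. By averaging, for some $\rho\in[2,3)$ the set $Y=\{v:d(v)-x(v)\le\rho<d(v)\}$ has at most $N$ vertices. The set $A=\{v:d(v)\le\rho\}$ is a module of $H-Y$. A shortest path to the distant vertex shows that $A$ and $V(H)\setminus(A\cup Y)$ both have weight at least $1$.

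Delete $Y$, and recurse on $H[A]$ and on $H-Y-(A\setminus\{a\})$. In the second graph give $a$ weight zero, so that it is never deleted there. Comparability graphs are closed under substitution, so the resulting deletion sets combine. There are fewer than $N$ splits in total, and they delete at most $N^2$ vertices.

Suppose instead that all finite distances are at most $5$. Among the edges with a given closure, fix one edge $e_0$. For each edge $e$ with that closure, let $W_e$ consist of $e$, $e_0$, shortest paths from $e_0$ to the ends of $e$, and shortest paths from $e$ to the ends of $e_0$. Its weight is at most $24$, and $e,e_0$ have the same closure in $H[W_e]$.

We claim that some $W_e\cup W_f$ is an obstruction. If not, fix a direction of $e_0$ and orient each $e$ as Proposition 1(2) dictates in $H[W_e]$. Two edges $e,f$ of an induced three-vertex path have the same closure, and $H[W_e\cup W_f]$ shows that they are oriented properly. Thus $H$ is a comparability graph, a contradiction. Restoring the fewer than $N$ zeroed weights adds at most $1$, so we have found an obstruction of weight at most $50$.

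Now use iterative reweighting [5]. Start with unit weights, normalize them to total $N$ for each call, and double the weights on each obstruction found. After $i$ rounds the unnormalized total is at most $n(1+1/(2k))^i$. If there is a solution, one of its vertices has weight at least $2^{i/k}$. So we may reject after $O(k\log n)$ rounds.

For general $U$, first replace each vertex of $U$ by $2N^2+1$ twins. A solution avoiding $U$ remains a solution, and the output leaves a copy of each vertex of $U$. □

Put $r=10^6$. We make no attempt to optimize constants.

**Lemma 3.** *In polynomial time we can reject the instance, or find a set $M$ of size $k^{O(1)}$ and a family $\mathcal N$ of $k^{O(1)}$ subsets of $M$ such that:*
1. *every solution meets every member of $\mathcal N$;*
2. *if $D$ meets every member of $\mathcal N$, then every obstruction disjoint from $D$ has more than $r$ vertices in $M$.*

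*Proof.* Apply Lemma 2 recursively, starting with $U=\emptyset$. If it concludes that every solution meets $U$, put $U$ in $\mathcal N$, or reject if $U=\emptyset$. Otherwise add the returned set $Y_U$ to $M$ and, if $|U|<r$, continue with $U+v$ for every $v\in Y_U$.

Given an obstruction $O$ disjoint from $D$, start with $U=\emptyset$ and repeatedly add a vertex of $O\cap Y_U$ to $U$. The sets obtained avoid $D$, so none is in $\mathcal N$. We find $r+1$ vertices of $O\cap M$. □

We call the vertices of $M$ *terminals*. For $U\subseteq M$, let $G_U=G-(M\setminus U)$. Whenever $|U|\le r$ and $G_U$ is a comparability graph, fix a transitive orientation $<_U$ of it.

### 4.2 Levels and links

For $X\in\{G,\overline G\}$ and terminals $a,b$ nonadjacent in $X$, define the *level* $h=(X,C)$ with $C=N_X(a)\cap N_X(b)$. It is *sparse* if $X=G$ and *dense* otherwise. Put $B_h=C$ in the sparse case and $B_h=V(G)\setminus C$ in the dense case.

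The graph $\Gamma_h$ has vertex set $V(G)\cup\{\omega\}$, where $\omega$ is new. Its edges are

- the edges of $X-C$;
- the pairs $uc$ with $u\notin C$ and $c\in C$ that are **nonadjacent** in $X$;
- the pairs $\omega c$ with $c\in C$.

Thus, for $u\notin C$, the neighbours of $u$ in $\Gamma_h$ are the vertices other than $u$ in $N_G(u)\triangle B_h$.

Let $T_0$ consist of $M$ and the following vertices.

**(T1)** For every level $(X,C)$ and all terminals $x,y$, take each of the sets $C\setminus N_X(x)$ and $(N_X(x)\cap N_X(y))\setminus C$ that has at most $k$ elements.

**(T2)** For every two levels $h,h'$, take $B_h\triangle B_{h'}$ if it has at most $2k$ elements, and $2k+1$ of its elements otherwise.

**(T3)** For every fixed orientation $<_U$, all $x,y\in U$ and every $v\notin M$, define two bits. Put $g_{U,x,y}(v)=1$ exactly when $v$ is between $x$ and $y$ in $<_U$. Put $e_{U,x,y}(v)=0$ exactly when $v$ is below both or above both. Let $f(v)$ be the rational vector of all monomials of degree at most $501$ in these bits. Repeat $k+1$ times: among the nonterminals not yet chosen in this step, take a set whose vectors form a basis of their span.

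The set $T_0$ has size $k^{O(1)}$. In Section 4.5 we choose a set $T\supseteq T_0$, also of polynomial size. A set $S$ is *admissible* if $|S|\le k$ and $S$ meets every member of $\mathcal N$. From now on,

$$\boxed{S\text{ is admissible and }D=S\cap T.}$$

A set or path is *small* if it avoids $D$ and contains at most $r$ terminals. By Lemma 3, small sets induce comparability graphs in $G$. If a set listed in (T1) is contained in $S$, then it is contained in $D$.

A level is *live* if its defining terminals are outside $D$. Among live levels with the same $X$ and the same $C\setminus D$, we call only the first one live.

Fix a live level, and write $\Gamma=\Gamma_h$ and $L=X-(C\cup D)$. Until the end of Section 4.4, adjacency and paths refer to $X$ unless we say otherwise.

The *nodes* are $\omega$ and the terminals of $L$ that are adjacent to all of $C\setminus D$. By (T1), every other terminal of $L$ has a non-neighbour in $C\setminus S$. Define the *link graph* $\Lambda_S$ on the nodes as follows.

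- Two terminal nodes are linked if $L-S$ has a path between them with no inner terminal.
- A terminal node $x$ is linked to $\omega$ if $L-S$ has a path with no inner terminal from $x$ to a vertex having a non-neighbour in $C\setminus S$. We call this an *anchor path*.

Put $\Lambda=\Lambda_D$, so that $\Lambda_S\subseteq\Lambda$.

**Lemma 4.** *Let $\delta$ be a signing of $\Lambda$ in which all triangles have sign $0$. There is a signing $\sigma$ of $\Gamma-D$ with the following properties.*
1. *Edges without a terminal node as an end have sign $0$. All edges from a terminal node to one component of the rest of the graph have the same sign.*
2. *Every walk with no inner node between the ends of a link $xy$ has sign $\delta(xy)$. Any two paths with the same ends and no inner vertex in $M\cup\{\omega\}$ have the same sign.*
3. *$\Gamma-S$ is balanced if and only if $\Lambda_S$ is.*

*Proof.* Give an edge between terminal nodes the sign of the corresponding link. Let $R$ be a component of $\Gamma-D$ minus the terminal nodes.

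If $\omega\in R$, every terminal node $x$ with a neighbour in $R$ is linked to $\omega$: follow a path towards $\omega$ until it meets $C$ or a terminal. Give the edges from $x$ to $R$ sign $\delta(x\omega)$.

Otherwise $R$ avoids $C$ and $M$, so the nodes with a neighbour in $R$ form a clique of $\Lambda$. Fix one of them, $x_0$. Give the edges from $x$ to $R$ sign $\delta(xx_0)$, or $0$ if $x=x_0$.

Items 1 and 2 follow from the assumption on triangles. For item 3, cut a closed walk of $\Gamma-S$ at its nodes. Each piece with distinct ends corresponds to a link of $\Lambda_S$, or to two links through $\omega$, of the same total sign. Conversely, every link of $\Lambda_S$ is realized by a path of $\Gamma-S$. □

### 4.3 Signing the levels

We now define $\delta$. It depends on $D$ but not on the rest of $S$.

A *ray* is an induced path of $L$ with at most $51$ terminals whose ends are nonadjacent nodes without a common neighbour in $L$. It has at least four vertices. We use one observation for both kinds of level.

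**(R)** *If $Y$ is connected in $L$ and $x,y\in Y$ have no common neighbour in $L$, then the closure of $\{x,y\}$ in $G[Y]$ is $Y$.*

Indeed, a proper module containing $x,y$ would have a neighbour in $Y$ outside it, adjacent to both.

**Sparse levels.** Let two rays $\pi,\pi'$ be joined by a walk $\rho$ in $\Gamma-D$. Their edges have the same closure in the subgraph of $G$ induced by $\pi$, $\pi'$ and $\rho-\omega$. To see this, note that by (R) the closure of $\pi$ contains the component of $\pi$ in the part of this subgraph that lies in $L$. If that component misses $\pi'$, it contains a non-neighbour of some $c\in C$ on $\rho$. Then $c$ enters the closure, because it is adjacent to the ends of $\pi$. The ends of $\pi'$ are adjacent to $c$, and each misses an end of $\pi$ unless it lies on $\pi$. So they enter the closure too, and hence all of $\pi'$ does. The converse inclusion is symmetric.

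Give each ray a reference alternating orientation. Suppose $\rho$ has at most $1000$ terminals. Put $\operatorname{tw}(\pi,\pi')=1$ if a transitive orientation of the above subgraph agrees with the reference on exactly one of the two rays, and $0$ otherwise. By Proposition 1(2), this is well defined. Considering one small set containing all paths involved shows that it does not depend on $\rho$, and that it is additive along sequences of a few hundred rays.

On components of $\Lambda$ without an end of a ray, put $\delta=0$. In any other component, every node $x$ is within seven links of an end of a ray. Otherwise there is a shortest path of $\Lambda$ from $x$ with eight nodes. Four consecutive nodes on it are terminals, and the first and last of these have distance three in $\Lambda$. They are nonadjacent and have no common neighbour in $L$, so they are the ends of a ray.

Fix such a ray $\pi_x$ for every node, and put $\delta(xy)=\operatorname{tw}(\pi_x,\pi_y)$. Triangles have sign $0$, so Lemma 4 gives $\sigma$. For a walk $\rho$ of $\Gamma-D$ with at most $200$ terminals, from an end $x$ of a ray $\pi$ to an end $y$ of a ray $\pi'$, additivity gives
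$$\sigma(\rho)=\operatorname{tw}(\pi,\pi_x)+\operatorname{tw}(\pi,\pi')+\operatorname{tw}(\pi',\pi_y).$$
Summing around a closed walk yields the following rule.

**(S)** *Let a closed walk visit ends of rays $\pi_1,\dots,\pi_j$ in this order, with at most $200$ terminals between consecutive visits. Its sign is $\sum_i\operatorname{tw}(\pi_i,\pi_{i+1})$, with cyclic indices, for any choice of reference orientations.*

Likewise, cycles of $\Lambda$ with at most ten nodes have sign $0$.

**Dense levels.** Let $d(u,v)$ be the least number of terminals on a $u$–$v$ path in $L$. We treat each component $K$ of $\Lambda-\omega$ separately.

*Case 1: no node of $K$ is linked to $\omega$.* If $K$ contains no end of a ray, put $\delta=0$ on $K$. Otherwise fix a ray $\pi$ with ends $a,b\in K$. Let $\Omega$ be the set of vertices at distance at most two from $a$ in $L$.

Take a small connected set of $L$ containing $\pi$ and a node $x$. Orient the subgraph of $G$ that it induces transitively, with $a<b$. Put $\theta(x)=1$ if $x\notin\Omega$ and $x<a$, and $\theta(x)=0$ otherwise. By (R) and Proposition 1(2), the value is the same for all such sets with at most $r/2$ terminals and all such orientations.

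Put $\delta(xy)=\theta(x)+\theta(y)$ if $d(a,x),d(a,y)\le10$, and $\delta(xy)=0$ otherwise. If a path realizing the link $xy$ meets $\Omega$, the first alternative applies. If it avoids $\Omega$, Proposition 2(1) puts $x$ and $y$ on the same side of $a$ in any small set containing the path and $a$. We obtain:

**(G)** *A walk whose links are realized by paths avoiding $\Omega$ has sign $0$. A walk from $x$ to $y$ with at most $2000$ links, one of which is realized by a path meeting $\Omega$, has sign $\theta(x)+\theta(y)$.*

In particular, cycles with at most four nodes have sign $0$.

*Case 2: some node of $K$ is linked to $\omega$.* Links inside $K$ get sign $0$. Say that $w\in T_0\cap V(L)$ *threatens* $K$ if $w$ is adjacent to all of $C\setminus D$ and $d(w,x)>5$ for all $x\in K$. If no vertex threatens $K$, its links to $\omega$ also get sign $0$. Otherwise we use the following observation.

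**(W)** *Let $A$, $B$ and $\{w\}$ be disjoint connected sets with no edges between them. Let $c,c'$ be neighbours of $w$. Suppose $c$ has a neighbour in $B$ and a non-neighbour in $A$, and $c'$ has a neighbour in $A$ and a non-neighbour in $B$. Then $w$ is between $A$ and $B$ in every transitive orientation of an induced subgraph of $G$ containing all these vertices.*

Indeed, the three sets are linearly ordered by Proposition 2(1). By Proposition 2(2), neither $A$ nor $B$ is the middle one.

Let $w$ threaten $K$, and let $x,y\in K$ be linked to $\omega$ with $d(x,y)>4$. Then (W) applies to their anchor paths. So no path from $x$ to $y$ with at most ten terminals avoids $N_X[w]$.

On the other hand, any path of $L$ with at most four terminals between nodes of $K$ does avoid $N_X[w]$. Hence $d(x,y)\le4$ is an equivalence relation on the nodes of $K$ linked to $\omega$. It has at most two classes, because $w$ cannot be between each two of three vertices. Let $\delta(x\omega)$ be $0$ on one class and $1$ on the other. Triangles again have sign $0$.

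**Lemma 5.** *If $S$ is a solution, then $\Gamma_h-S$ is balanced for every live level $h$.*

*Proof.* Fix a transitive orientation of $G-S$.

Let $h$ be sparse, and take a shortest closed walk of sign $1$ in $\Lambda_S$. It is a cycle with more than ten nodes. Consider four consecutive terminal nodes on it, the outer ones being $x$ and $y$. By minimality, $x$ and $y$ have distance three in $\Lambda_S$. So they are nonadjacent, and their common neighbours outside $C$ lie in $S$. By (T1), these common neighbours lie in $D$.

Thus $x$ and $y$ are the ends of a ray avoiding $S$. Take all these rays, with reference orientations inherited from $G-S$. Consecutive ones are joined in $\Gamma-S$, so all terms in (S) vanish. This is a contradiction.

Let $h$ be dense. In Case 1, the component of $\Gamma-D$ containing $K$ lies in $L$. A shortest cycle of sign $1$ avoiding $S$ in this component would be induced and have at least five nodes, contrary to Proposition 2(4).

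In Case 2, a cycle of sign $1$ in $\Lambda_S$ passes through $\omega$ between nodes $x,y$ of different classes of a threatened component. The threatening vertex $w$ is outside $S$, as it is in $T_0\setminus D$. By (W), it lies between $x$ and $y$. But the rest of the cycle gives an $x$–$y$ path in $L-S$ avoiding $N_X[w]$, contrary to Proposition 2(1). □

### 4.4 Finding an unbalanced level

This subsection proves the converse of Lemma 5. Suppose that $S$ is admissible but is not a solution. Among the obstructions avoiding $S$ with the fewest terminals, choose a minimal one, $O$. It has more than $r$ terminals, so Proposition 3 applies. We use the notation of that proposition, with $X$ now denoting $G$ or $\overline G$ accordingly.

Let $x_1,\dots,x_m$ be the terminals along $P$. The *core terminals* are $x_{50},\dots,x_{m-50}$, and two of them are *far apart* if their indices differ by at least $50$. If $P$ is a cycle and $X=G$, the starting point of the numbering is chosen in Lemma 6. If $P$ is a cycle and $X=\overline G$, all its terminals are core terminals and index differences are cyclic.

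When $X=G$, we use the following observation.

**(E)** *Let $I,J,I'$ be disjoint subpaths occurring in this order along $P$, with $J$ nonempty and $|I|,|I'|\ge4$. Let $Q$ be a transitive orientation of $O-J$. No alternating orientation of the subpath from $I$ through $J$ to $I'$ agrees with $Q$ on both $I$ and $I'$.*

Otherwise $Q$ extends to an alternating orientation of $P$. In case (a) this is already a contradiction. In case (b), the inner vertices of $P$ outside $J$ induce a disconnected graph, so all edges from $c$ to them have the same direction. Give the edges from $c$ to $J$ that direction, and do the same for $c'$.

Consider an induced three-vertex path meeting $J$ and $\{c,c'\}$. Either it has two inner vertices of $P$ as its ends, or its vertex in $J$ can be replaced by an inner vertex outside $J$ without changing adjacencies or directions. So the orientation is proper, contrary to Proposition 1(1).

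**Lemma 6.** *A vertex $u\notin S$ adjacent to two core terminals that are far apart is adjacent to all core terminals.*

*Proof.* We may assume $u\notin O$.

**The case $X=\overline G$.** Let $u$ be adjacent to far-apart $x_i,x_j$ but not to a core terminal $x_l$. We find an asteroidal triple with fewer terminals than $O$.

In case (b), if $u$ is not adjacent to $w$, shortcut $P$ by $x_iux_j$. The triple $s,s',w$ remains asteroidal. If $u$ is adjacent to $w$, assume by symmetry that $i\le l-2$. Then $s,x_l,w$ is asteroidal, as shown by the paths $s\dots x_l$, $s\dots x_iuw$ and $x_lcw$. These omit all terminals of $P$ after $x_l$.

In case (a), suppose first that $l$ differs from both $i$ and $j$ by at least two. Then $x_l$ and the two vertices at distance two from it on $P$ form an asteroidal triple, even after replacing the $x_i$–$x_j$ arc avoiding $x_l$ by $x_iux_j$. So $u$ is adjacent to all such $x_l$. Applying this to another far-apart pair covers the remaining terminals.

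**The case $X=G$.** Call disjoint four-vertex subpaths $I,I'$ *tied* if they have the same closure in $G[I\cup I'\cup Y]$, for some set $Y$ of at most two vertices outside $S$.

Tied subpaths cannot have both a subpath $J$ between them and a subpath $J'$ outside their span, each with at least three terminals. Indeed, $(O\cup Y)-J$ and $(O\cup Y)-J'$ have fewer terminals than $O$, so both have transitive orientations. By Proposition 1(2), we may assume these agree on $I$ and $I'$. This contradicts (E).

For an edge $e$ of $P$, let $I_e$ be the four-vertex subpath centred at $e$. In case (b) we consider only edges between $x_{50}$ and $x_{m-50}$ as candidates for $e$ below. A vertex of $P$ is *remote* from $e$ if at least $20$ terminals lie between them, in both directions when $P$ is a cycle. Say that $u\notin S\cup O$ is *active at $e$* if it distinguishes the ends of $e$ and has a neighbour remote from $e$.

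If $u$ is active at $e$, the closure of $I_e$ contains $u$. It then contains every subpath that has a neighbour of $u$ and does not touch $I_e$. Consequently, $u$ distinguishes no two consecutive vertices remote from $e$: otherwise $I_e$ would be tied to a four-vertex subpath containing them. So $u$ is adjacent to a whole component of the set of vertices remote from $e$.

In case (b), $u$ is therefore adjacent to, say, the first four vertices $I$ of $P$. The closure of $I$ contains $c$ and hence $I_e$. Thus $I$ and $I_e$ are tied through $\{u,c\}$, a contradiction. So no vertex is active between $x_{50}$ and $x_{m-50}$.

In case (a), suppose $u$ is active at $e$ and $u'$ at $e'$, with at least $25$ terminals between $e$ and $e'$ in both directions. Then $I_e$ and $I_{e'}$ are tied through $\{u,u'\}$, a contradiction. So if we start the numbering at an edge where some vertex is active, if there is one, again no vertex is active between $x_{50}$ and $x_{m-50}$.

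Finally, every edge in this range is remote from at least one of two far-apart core terminals. A common neighbour of the two therefore distinguishes the ends of no such edge. □

Choose far-apart core terminals, let $C$ be their common neighbourhood, and work in the live level that represents $(X,C)$. By Lemma 6 and (T1), all core terminals are nodes, and no two far-apart ones have a common neighbour in $L$. Moreover, $P\subseteq L-S$, and in case (b) we have $c,c'\in C\setminus S$.

**Lemma 7.** *If $X=G$, then $\Gamma-S$ is not balanced.*

*Proof.* Consider the cycle $P$ in case (a), and the closed walk $s\dots s'c'\omega cs$ of $\Gamma-S$ in case (b). For $50\le i\le m-100$, the subpath $\pi_i$ from $x_i$ to $x_{i+50}$ is a ray. Take reference orientations from one alternating orientation of the subpath from $x_{50}$ to $x_{m-50}$. Then $\operatorname{tw}(\pi_i,\pi_{i+1})=0$.

Let $J$ be the part of that subpath strictly between $\pi_{50}$ and $\pi_{m-100}$. The set $O-J$ is small, and it contains the remaining part of the closed walk, apart from $\omega$. By (E), we have $\operatorname{tw}(\pi_{m-100},\pi_{50})=1$. By (S), the closed walk has sign $1$. □

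**Lemma 8.** *If $X=\overline G$, then $\Gamma-S$ is not balanced.*

*Proof.* For $p\in P$, let $I(p)$ be the subpath extending from $p$ through $200$ terminals in each direction, stopping at an end of $P$ if necessary.

*Claim 1.* There is no path $u,u',\dots,y$ in $L$ with at most $20$ terminals such that $u$ has a neighbour $p\in P$, none of $u',\dots,y$ touches $I(p)$, and, in case (b), $y$ is adjacent to $c$ and $c'$.

*Proof.* Orient transitively the small set consisting of this path, $I(p)$ and, in case (b), $c,c'$. The vertices $u',\dots,y$ lie on one side of $I(p)$. By symmetry, assume they lie above it and that the order increases along $I(p)$, towards $s'$ in case (b).

If $s'\in I(p)$, then $s'$ lies between two neighbours of $c'$, namely an inner vertex of $P$ and $y$. This contradicts Proposition 2(2). So $I(p)$ has $200$ terminals after $p$. Since $u$ is adjacent to $p$ and $u'$, it is adjacent to all of these except possibly the first. They include two far-apart core terminals, a contradiction. ◇

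Let $K$ be the component of $\Lambda-\omega$ containing the core terminals. Claim 1 has two consequences.

**(A1)** If $u\in L$ has neighbours $p,p'$ on $P$, and $p'$ is not an end of $P$, then $p'$ touches $I(p)$.

**(A2)** Suppose a path of $L$ with at most ten terminals joins $y$ to a vertex touching $P$. In case (b), suppose also that $y$ is adjacent to $c$ and $c'$. Then $y$ touches $P$.

For (A2), apply the claim to the first vertex on the path from $y$ that touches $P$. By induction along links, every node of $K$ touches $P$.

**Case (a).** We first show that no node of $K$ is linked to $\omega$. The last vertex $v$ of an anchor path would touch $P$ by (A2), say at a neighbour $p$. Take terminals $x,x'$ lying $300$ terminals from $p$ on either side. By (A1), they are not adjacent to $v$. By Proposition 2(2), $v$ is between them in a transitive orientation of any small set containing $v$ and this subpath. Every vertex of $C\setminus D$ is adjacent to $x$ and $x'$, and hence to $v$. This is a contradiction.

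So Case 1 of the signing applies to $K$, which contains ends of rays. Let $a$ and $\Omega$ be as defined there, and let $p$ be a neighbour of $a$ on $P$. If $v\in P\cap\Omega$, then $a$ touches $I(v)$, by Claim 1. Together with (A1), this puts $P\cap\Omega$ within $410$ terminals of $p$.

Take terminals $x,x'$ lying $500$ terminals from $p$ on either side. They are outside $\Omega$, and Proposition 2(2) puts them on opposite sides of $a$. By (G), the arc from $x$ to $x'$ through $p$ has sign $1$ and the other arc has sign $0$. Thus $P$ has sign $1$.

**Case (b).** We begin by moving $w$ into $T_0$.

*Claim 2.* We may assume that $w\in T_0$.

*Proof.* Suppose $w\notin T_0$. Let $A$ be the subpath from $s$ to $x=x_{50}$, and $B$ the subpath from $y=x_{m-50}$ to $s'$. Let $U$ be the set of terminals in $A\cup B\cup\{c,c'\}$. By (W), we may assume $A<_U w<_U B$. Since $c$ is adjacent to $x$ and $w$ but not to $s$, Proposition 2(2) shows that $A$ increases from $s$ to $x$. Similarly, $B$ increases from $y$ to $s'$.

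For $v\notin M$, put
$$E(v)=\sum_{i=1}^{m-4}e_{\{x_i,\dots,x_{i+4}\},x_i,x_{i+4}}(v),\qquad \Phi(v)=g_{U,x,y}(v)\prod_{j=1}^{500}\bigl(E(v)-j\bigr).$$
The $i$-th summand is zero unless $v$ touches the subpath from $x_i$ to $x_{i+4}$. Hence $E(w)=0$ and $\Phi(w)\ne0$.

The value $\Phi(v)$ is a linear function of $f(v)$. One of the $k+1$ bases in (T3) avoids $S$, and it spans $f(w)$. So some $w'\in T_0\setminus(M\cup S)$ has $\Phi(w')\ne0$. In particular $x<_U w'<_U y$. It follows that $w'\in L$, that $w'$ is adjacent to $c$ and $c'$, and that $w'$ has no neighbour on $P$ two or more steps before $x$ or after $y$.

Suppose $w'$ has a neighbour $p$ on $P$. For some $i$, the terminals $x_i$ and $x_{i+4}$ lie on opposite sides of $p$, each at least two steps away. By Proposition 2(2), the $i$-th summand of $E(w')$ is $1$. By (A1), at most $500$ summands are nonzero. Thus $\Phi(w')=0$, a contradiction. So $w'$ does not touch $P$, and it can replace $w$. ◇

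The vertex $w$ is adjacent to every $c''\in C\setminus D$. Otherwise, shortcutting $P$ by $x_{50}c''x_{m-50}$ would leave the asteroidal triple $s,s',w$ in a small set. Since $w$ does not touch $P$ but every node of $K$ does, (A2) gives $d(w,x)>5$ for all $x\in K$. So $w$ threatens $K$.

Walk along $P$ from $x_{50}$ towards $s$, stopping at $s$ or at the first terminal that is not a node. Let $x$ be the last node visited. Define $y$ in the same way from $x_{m-50}$ towards $s'$. In $\Lambda_S$, both $x$ and $y$ are linked to $\omega$, and they are connected within $K$.

If $d(x,y)\le4$, a path witnessing this avoids $N_X[w]$. Together with the two end portions of $P$, it again gives the asteroidal triple $s,s',w$ in a small set. So $x$ and $y$ are in different classes, and $\Lambda_S$ has a cycle of sign $1$. □

Lemmata 5, 7 and 8 give the characterization we need.

**Lemma 9.** *An admissible set $S$ is a solution if and only if $\Lambda_S$ is balanced in every live level.*

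### 4.5 Merging the levels

We now choose $T$. For each level $h$ and distinct $y,y'\in T_0\cup\{\omega\}$, consider the $y$–$y'$ paths of $\Gamma_h$ that have at least one inner vertex and no inner vertex in $T_0\cup\{\omega\}$. If at most $k$ vertices outside $T_0$ meet all these paths, compute such a separator. Let $T$ be the union of $T_0$ and these separators.

Levels with the same $X$ and the same $C\setminus T_0$ form a *class*. They have the same graph $\Gamma_h-T_0$. A *region* of a class is a component of $\Gamma_h-T-\omega$. It is *special* if, for some level of the class, two of its neighbours in $T\cup\{\omega\}$ are both adjacent to at most $k$ common regions. There are $k^{O(1)}$ special regions.

A *colouring* for $D$ chooses, for each live level $h$ and each special region $R$ of its class, a set $Z_{h,R}$ of neighbours of $R$ in $T\setminus(T_0\cup D)$. The set $S$ *respects* the colouring if no path of $R-S$ joins a $\Gamma_h$-neighbour of $Z_{h,R}$ to a $\Gamma_h$-neighbour of a vertex of $(T\cup\{\omega\})\setminus(D\cup Z_{h,R})$.

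Define a graph $\Gamma_h^*$ on $(T\cup\{\omega\})\setminus D$. Join $y$ and $y'$ if they are adjacent in $\Gamma_h$. Join them also if they are both adjacent to a region $R$ that is not special, or that is special and has both or neither of them in $Z_{h,R}$.

A link of $\Lambda$ *survives* if its ends are joined in $\Gamma_h^*$ by a path with no inner node. The colouring is *valid* if the surviving links form a balanced graph in every live level.

**Lemma 10.** *An admissible set $S$ is a solution if and only if it respects some valid colouring for $D=S\cap T$.*

*Proof.* If $S$ respects a colouring, every link of $\Lambda_S$ survives. So validity implies that $S$ is a solution, by Lemma 9.

Conversely, let $S$ be a solution and $h$ a live level. Let $\lambda$ be labels balancing $\Gamma_h-S$. For a region $R$ and a neighbour $y\notin D$ of $R$, all edges from $y$ to $R$ have one sign $\sigma(y,R)$, by Lemma 4(1). Give $y$ the colour $\lambda(y)+\sigma(y,R)$ at $R$.

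Suppose $y$ and $y'$ get different colours at $R$. By Lemma 4(2), every $y$–$y'$ path in $\Gamma_h-D$ with no inner vertex in $M\cup\{\omega\}$ has sign different from $\lambda(y)+\lambda(y')$. So it meets $S$. In particular, $y$ and $y'$ have at most $k$ common regions, and $R$ is special.

Moreover, $y$ and $y'$ are not both in $T_0\cup\{\omega\}$. If they were, $S\setminus T_0$ would be a separator of the kind sought above. Then $T$ would contain such a separator, which is impossible because of $R$.

Let $Z_{h,R}$ be a colour class avoiding $T_0\cup\{\omega\}$. Then $S$ respects this colouring. Each edge $yy'$ of $\Gamma_h^*$ is realized by a path of sign $\lambda(y)+\lambda(y')$. So each surviving link $xy$ has sign $\lambda(x)+\lambda(y)$, and the colouring is valid. □

It remains to express respecting a colouring by a single digraph. A level $h=(X,C)$ is a *home* of a vertex $u\notin T$ if $u\notin C$ and $u$ has at most $k$ $\Gamma_h$-neighbours in $T_0$.

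All homes of $u$ belong to one class. Indeed, for two homes $h,h'$, every vertex of $B_h\triangle B_{h'}$ other than $u$ is adjacent to $u$ in exactly one of $\Gamma_h,\Gamma_{h'}$. By (T2), we must have $B_h\triangle B_{h'}\subseteq T_0$. Since $u$ lies outside both sets $C$, the two levels also have the same $X$.

Define a digraph $F$ on $V(G)\setminus T$. If $u$ has a home $h$, give it arcs to all its $\Gamma_h$-neighbours outside $T$. Other vertices have no outgoing arcs. This digraph does not depend on $D$.

Call $u\notin T$ *pure* for a live level $h$ if it has no $\Gamma_h$-neighbour in $(T_0\setminus D)\cup\{\omega\}$. Then $h$ is a home of $u$. A vertex is pure for at most one live level: two distinct live levels of a class differ on a vertex of $T_0\setminus D$, and that vertex is adjacent to $u$ in one of them.

Given a colouring, its *sources* are the sets $N_{\Gamma_h}(z)\cap R$ with $z\in Z_{h,R}$. Let $A$ be the set of vertices reachable from them in $F-S$.

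**Lemma 11.** *The set $S$ respects the colouring if and only if the following conditions hold.*
1. *For $z\in Z_{h,R}$, every vertex of $A\cap N_{\Gamma_h}(z)\cap R$ is pure for $h$.*
2. *No arc of $F[A]$ has its ends distinguished in $G$ by a vertex of $T_0\setminus D$.*
3. *Let $R$ be a special region of a class and $z\in T\setminus(T_0\cup D)$. If $z\notin Z_{h,R}$ for every live level $h$ of the class, then $A$ contains no neighbour of $z$ in $R$ whose homes are in this class.*

*Proof.* Suppose $S$ respects the colouring. Let $A_{h,R}$ consist of the vertices reachable in $R-S$ from neighbours of $Z_{h,R}$. They are all pure for $h$, so their outgoing arcs in $F$ are their $\Gamma_h$-edges outside $T$. Hence $A$ is the union of the sets $A_{h,R}$, and each of these is closed under arcs of $F-S$.

Condition 1 is immediate. Condition 2 holds because vertices pure for the same level have the same $G$-neighbours in $T_0\setminus D$. A vertex violating condition 3 would lie in $A_{h,R}$ for a live level $h$ of the class, contrary to the assumption that $S$ respects the colouring.

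Conversely, assume the three conditions, and follow a path in $R-S$ from a neighbour of $Z_{h,R}$. Its first vertex is in $A$ and is pure for $h$, by condition 1. Suppose $u\in A$ is pure for $h$ and $v$ is the next vertex. Then $uv$ is an arc of $F$, so $v\in A$. We have $v\notin C$, since otherwise a defining terminal of $h$ would distinguish $u$ and $v$. By condition 2, $v$ is pure for $h$.

So the last vertex $u$ of the path has no neighbour in $(T_0\setminus D)\cup\{\omega\}$. Suppose it is adjacent to $z\in T\setminus(T_0\cup D)$. By condition 3, $z\in Z_{h',R}$ for some live level $h'$ of the class. By condition 1, $u$ is pure for $h'$. Hence $h'=h$ and $z\in Z_{h,R}$, as required. □

### 4.6 The kernel

**Theorem 1.** *CoVD admits a randomized polynomial kernel. So does vertex deletion to cocomparability graphs.*

*Proof.* Compute $M$, $\mathcal N$, $T_0$, $T$, the special regions and $F$. We compress the instance into two parts.

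**The cut part.** Every source is one of the $k^{O(1)}$ sets $N_{\Gamma_h}(z)\cap R$. The conditions of Lemma 11 forbid singletons and pairs from a fixed list of $k^{O(1)}$ families:

- for condition 1, one family for each $h,R,z$ and $y\in T_0\cup\{\omega\}$, consisting of the vertices of $N_{\Gamma_h}(z)\cap R$ adjacent to $y$ in $\Gamma_h$;
- for condition 2, one family for each $y\in T_0$;
- for condition 3, one family for each class, $R$ and $z$.

The set $D$ and the colouring determine which sources and families are selected. Apply Lemma 1 to these lists.

**The table.** We also record the following data.

- The family $\mathcal N$ and the graph $G[T]$.
- For each level, its type, its defining terminals, its class and $C\cap T$, and which pairs of levels have sets $C$ agreeing outside $T$.
- For each level, the neighbours of each special region in $T\cup\{\omega\}$, and the pairs adjacent to a common region that is not special.
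- For each level and each pair in $T\cup\{\omega\}$, whether $\Gamma_h$ joins the pair by a path with no inner vertex in $T\cup\{\omega\}$. We record the same for paths of length two, and in both cases also for paths with no inner vertex in $C$.
- The restriction of each $<_U$ to $U$.
- For $U'\subseteq U$ and $a,b\in U'$, whether $<_U$ and $<_{U'}$ agree on the edges of $G_{U'}$ whose closure equals that of $\{a,b\}$. This is one bit, by Proposition 1(2).

The table has size $k^{O(1)}$. From the table and $D$, we can compute in polynomial time the live levels, their nodes and links, the distances $d$ on $T$, and the threatened components. We can also compute which pairs are ends of rays, together with the terminal sets of witnessing paths.

We can then compute $\delta$. The values $\theta$ are read from the restrictions of the orders $<_U$. For a sparse level, orient the ray $\pi_x$ by $<_{U'}$, where $U'$ is the chosen terminal set containing its terminals. Each value $\operatorname{tw}(\pi_x,\pi_y)$ is then the sum of two bits from the last item. Hence we can test in polynomial time whether a colouring is valid.

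By Lemmata 3, 10 and 11, $(G,k)$ is a YES instance if and only if there are

- a set $D\subseteq T$ with $|D|\le k$ meeting every member of $\mathcal N$, and
- a valid colouring for $D$ whose query is feasible with budget $k-|D|$.

This is an NP question about a string of length $k^{O(1)}$. Since CoVD is NP-hard [19], it reduces in polynomial time to an instance of CoVD of size $k^{O(1)}$. An error can occur only in Lemma 1. Complementing the input and the output gives the statement for cocomparability graphs. □

## 5 Conclusion and discussions

We have shown that vertex deletion to comparability graphs and to cocomparability graphs admits a randomized polynomial kernel. Solving the kernel by exhaustive search also gives a randomized algorithm with running time $2^{k^{O(1)}}n^{O(1)}$.

The degree of the polynomial is very large, mainly because of the constant $r$ and the monomials in (T3). The result should therefore be read as a classification. Is there a kernel of small degree, or one whose output is an induced subgraph of the input?

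It is also natural to ask for a deterministic kernel. A deterministic version of Proposition 4 would suffice. Conversely, a deterministic kernel for CoVD would give one for ODD CYCLE TRANSVERSAL.
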